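\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Partial regularity for the chemotaxis-Navier-Stokes equations]{A short proof of partial regularity for the 3D chemotaxis-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chemotaxis-Navier-Stokes equations model aerobic bacteria swimming in a viscous fluid. Chen, Li, Wang and Wang gave a regularity criterion of Caffarelli-Kohn-Nirenberg type for suitable weak solutions in three dimensions, and deduced that the singular set has parabolic dimension at most $1$. In this note we give a short, self-contained proof of their criterion. The proof needs no smallness of the oxygen concentration and works at the natural scaling, so it also shows that the one-dimensional parabolic Hausdorff measure of the singular set is zero.
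\end{abstract}
\maketitle

\section{Introduction}

How large the singular set of a weak solution can be is a classical question in fluid mechanics. For the Navier-Stokes equations, following Scheffer \cite{Sch}, Caffarelli-Kohn-Nirenberg \cite{CKN} proved that a suitable weak solution is bounded near every point where its scaled dissipation is small. Hence the singular set is null for $\mathcal P^1$, where $\mathcal P^\alpha$ denotes the $\alpha$-dimensional parabolic Hausdorff measure. Other proofs are due to Lin \cite{Lin} and Ladyzhenskaya-Seregin \cite{LS}.

We consider the same question for the system
\begin{equation}\label{eq:CNS}
\left\{
\begin{aligned}
&\partial_t n+u\cdot\nabla n-\Delta n=-\nabla\cdot(\chi(c)n\nabla c),\\
&\partial_t c+u\cdot\nabla c-\Delta c=-\kappa(c)n,\\
&\partial_t u+u\cdot\nabla u-\Delta u+\nabla P=-n\nabla\phi,\qquad \nabla\cdot u=0
\end{aligned}
\right.
\end{equation}
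in $\mathbb R^3\times(0,T)$, which Tuval et al.\ \cite{Tuval} introduced to describe bacterial flows such as those observed in \cite{Dom}. Here $n$ is the cell density, $c$ the oxygen concentration, $u$ the velocity and $P$ the pressure. Our setting is that of \cite{CLWW2}. Thus $\nabla\phi\in L^\infty$, and $\chi,\kappa\in C^2([0,\infty))$ satisfy $\chi,\kappa',\kappa''\ge0$ and $\kappa(s)=\Theta_0s\chi(s)$ for a constant $\Theta_0>0$. The initial data satisfy
\[
n_0,c_0\ge0,\quad (n_0+1)\ln(n_0+1)\in L^1,\quad c_0\in L^1\cap L^\infty,\quad \nabla\sqrt{c_0}\in L^2,\quad u_0\in L^2_\sigma .
\]
We write $K=\|c_0\|_{L^\infty}$. In \cite{CLWW2} the concentration $c$ is positive, and accordingly $K>0$ throughout. As the results are local, we may take $T<\infty$.

First, we recall the existence theory. Global solutions near constant states were found by Duan-Lorz-Markowich \cite{DLM}. For large data in bounded convex domains, Winkler obtained classical solutions in two dimensions \cite{W12} and weak solutions in three \cite{W16}. For $\mathbb R^3$ see Kang-Lee-Winkler \cite{KLW}. Under the assumptions above, Chen-Li-Wang-Wang \cite{CLWW1} constructed global solutions in the following class.

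\begin{definition}[\cite{CLWW1,CLWW2}]\label{def}
We call $(n,c,u)$ a \emph{suitable weak solution} of \eqref{eq:CNS} if:

(i) locally in $\mathbb R^3\times(0,T)$, one has $n\ln n\in L^\infty_tL^1_x$, $P\in L^{3/2}_{t,x}$ and $\sqrt n,\nabla\sqrt c,u\in L^\infty_tL^2_x\cap L^2_tH^1_x$;

(ii) the system \eqref{eq:CNS}, with data $(n_0,c_0,u_0)$, holds in the sense of distributions;

(iii) for $t<T$ and a constant $C_0$ determined by the data,
\begin{multline*}
\int_{\mathbb R^3}\big(|u|^2+(n+1)\ln(n+1)+|\nabla\sqrt c|^2\big)(\cdot,t)\\
+\int_0^t\!\!\int_{\mathbb R^3}\Big(|\nabla u|^2+|\nabla\sqrt{n+1}|^2+|\nabla^2\sqrt c|^2+\frac{|\nabla\sqrt c|^4}{c}\Big)\le C_0(1+t);
\end{multline*}

(iv) with $e_0=n\ln n+\frac2{\Theta_0}|\nabla\sqrt c|^2+\frac{18K}{\Theta_0}|u|^2$, the local energy inequality
\begin{equation}\label{eq:LEI}
\begin{aligned}
&\int_\Omega (e_0\psi)(\cdot,t)+\int_0^t\!\!\int_\Omega\Big(4|\nabla\sqrt n|^2+\frac{4|\Delta\sqrt c|^2}{3\Theta_0}+\frac{18K}{\Theta_0}|\nabla u|^2+\frac{2|\nabla\sqrt c|^4}{3\Theta_0c}\Big)\psi\\
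&\quad\le\int_0^t\!\!\int_\Omega\Big(e_0(\partial_t\psi+\Delta\psi+u\cdot\nabla\psi)+n(1+\ln n)\chi(c)\nabla c\cdot\nabla\psi\Big)\\
&\qquad+\frac{36K}{\Theta_0}\int_0^t\!\!\int_\Omega\big(Pu\cdot\nabla\psi-n\nabla\phi\cdot u\,\psi\big)
\end{aligned}
\end{equation}
holds for $t<T$, bounded domains $\Omega$, and smooth $\psi\ge0$ vanishing on the parabolic boundary of $\Omega\times(0,t)$.
\end{definition}

Since $\nabla\cdot u=0$, any function of $t$ may be subtracted from $P$ in \eqref{eq:LEI}. For $z_0=(x_0,t_0)$ with $0<t_0\le T$, let $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$. The point $z_0$ is \emph{regular} if $n,\nabla c,u\in L^\infty(Q_r(z_0))$ for some $r>0$. The remaining points form the singular set $\mathcal S$.

Second, we turn to partial regularity. For $\chi=1$ and $\kappa(s)=s$, Chen-Li-Wang \cite{CLW} showed that the singular set at the first blow-up time has zero $\frac53$-dimensional measure. For suitable weak solutions, Chen-Li-Wang-Wang obtained $\mathcal P^{1+\delta_0}(\mathcal S)=0$ from the next criterion, which is the main theorem of \cite{CLWW2}. Put $\|\chi\|_0=\sum_{i=0}^2\|\chi^{(i)}\|_{L^\infty(0,K)}$.

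\begin{theorem}[\cite{CLWW2}]\label{thm:old}
Let $0<\delta_0\le\frac1{10}$. There is $\varepsilon_1=\varepsilon_1(\delta_0,\Theta_0)>0$ such that a suitable weak solution is regular at $z_0$ whenever
\begin{multline}\label{eq:old}
\limsup_{r\to0}r^{-1-\delta_0}\int_{Q_r(z_0)}|\nabla\sqrt n|^2+\limsup_{r\to0}r^{-1}\int_{Q_r(z_0)}\big(|\nabla u|^2+|\nabla^2\sqrt c|^2\big)\\
\le\frac{\varepsilon_1^8}{625(1+\|\chi\|_0)^{80}(1+\|\nabla\phi\|_{L^\infty}+K)^{160}}.
\end{multline}
\end{theorem}

Recently Chen-Yu \cite{CY} reached the endpoint $\delta_0=0$, and hence $\mathcal P^1(\mathcal S)=0$, for $\chi=1$, $\kappa(s)=s$ in a half-space. They use a different class of suitable weak solutions, built on $\sqrt{1+c}$, and they also obtain H\"older continuity up to the boundary, which is not considered here. For the chemotaxis-Stokes system, Shi-Wang-Yang \cite{SWY} proved global regularity with large smooth data.

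The aim of this note is a short proof of Theorem \ref{thm:old}. It turns out to be easier to prove more. Set
\[
\Lambda=1+K\|\chi\|_0,\qquad \gamma=K\Theta_0^{-1}\|\nabla\phi\|_{L^\infty}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_*>0$ such that a suitable weak solution is regular at $z_0$ whenever
\begin{equation}\label{eq:main}
\limsup_{R\to0}E(R)\le\varepsilon_*\Lambda^{-50},\qquad E(R):=\frac1R\int_{Q_R(z_0)}\Big(|\nabla u|^2+\frac{\Theta_0}{K}|\nabla\sqrt n|^2\Big).
\end{equation}
\end{theorem}

Theorem \ref{thm:old} follows at once. Indeed, \eqref{eq:old} forces $r^{-1}\int_{Q_r(z_0)}|\nabla\sqrt n|^2\to0$, and $1\le\Lambda\le(1+\|\chi\|_0)(1+K)$. So \eqref{eq:old} implies \eqref{eq:main} with the absolute constant $\varepsilon_1=(625\varepsilon_*)^{1/8}$.

\begin{corollary}\label{cor}
Every suitable weak solution satisfies $\mathcal P^1(\mathcal S)=0$. In particular, $\mathcal P^{1+\delta_0}(\mathcal S)=0$ for all $\delta_0>0$.
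\end{corollary}

Theorem \ref{thm:main} rests on a criterion at one scale. With $(P)_B$ the spatial mean of $P$ over a ball $B$, let
\[
N(R)=R^{-1}\Big\||u|^2+\frac{\Theta_0}{K}n\Big\|_{L^{5/3}(Q_R(z_0))}+R^{-4/3}\big\|P-(P)_{B_R(x_0)}\big\|_{L^{3/2}(Q_R(z_0))}.
\]

\begin{theorem}\label{thm:one}
There are absolute constants $\eta\in(0,1)$ and $C$ with the following property. If $R^2<t_0$, $\gamma R\le1$, and a suitable weak solution satisfies $N(R)\le\eta\Lambda^{-30}$, then
\[
|u|^2+\frac{\Theta_0}{K}n+\frac1K|\nabla\sqrt c|^2\le CR^{-2}\quad\text{a.e.\ in }Q_{R/4}(z_0).
\]
\end{theorem}

\begin{remark}[What is simpler]
The proofs in \cite{CLWW2} and \cite{CY} each pass through two auxiliary criteria, and each keeps track of $\nabla^2\sqrt c$. The first also iterates separate quantities for $n\ln n$, and the second uses caloric decompositions. Two observations make all of this unnecessary.

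(a) We propagate \emph{boundedness} of the averaged energy rather than smallness. Additive constants are then harmless. So the logarithm can be removed once and for all, before any iteration, by the pointwise bounds $m\le1+m\ln m\le C(1+m^{10/9})$.

(b) The quartic term on the left of \eqref{eq:LEI} absorbs the oxygen terms on the right. So $\nabla\sqrt c$ never has to be small. We use no second derivatives of $c$, and its equation serves only to give $c\le K$.
\end{remark}

\begin{remark}[What is borrowed]
The two-stage scheme, the induction with a backward heat kernel, and the splittings of the pressure and of the test function come from \cite{Sch,CKN}; see also \cite{Lin,LS}. This scheme was adapted to \eqref{eq:CNS} in \cite{CLW,CLWW2}. The local mass identity is used in \cite{CLWW2} to control the negative part of the entropy, and in \cite{CY} it is combined with the entropy inequality to remove $\delta_0$. Quartic dissipation terms go back to Winkler \cite{W12,W16}. A nonnegative entropy of a normalized density appears in \cite{SWY}. That paper also has a one-scale criterion without smallness of $\nabla c$, proved for classical chemotaxis-Stokes solutions by decomposing $c$ and using maximal regularity.
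\end{remark}

Section 2 derives Theorem \ref{thm:main} from Theorem \ref{thm:one}, and Section 3 contains the covering argument for Corollary \ref{cor}. Theorem \ref{thm:one} is proved by induction in Section 4. The appendix lists the standard facts that we use. The letter $C$ always stands for an absolute constant, and $\sup_t$ is an essential supremum.

\section{Proof of Theorem \ref{thm:main}}

Fix $z_0$, and let $R^2<t_0$ and $\gamma R\le1$. On $Q_1=Q_1(0)$ define
\begin{gather*}
v=Ru,\qquad m=\frac{\Theta_0}{K}R^2n,\qquad w=\frac{R}{\sqrt K}\nabla\sqrt c,\\
q=R^2P,\qquad b=R\chi(c)\nabla c,\qquad f=-R^3n\nabla\phi,
\end{gather*}
where the right-hand sides are evaluated at $(x_0+Rx,t_0+R^2t)$. By \eqref{eq:CNS},
\begin{equation}\label{eq:scaled}
\partial_tm-\Delta m+\nabla\cdot\big(m(v+b)\big)=0,\qquad \nabla\cdot v=0,\qquad -\Delta q=\partial_i\partial_j(v_iv_j)-\nabla\cdot f.
\end{equation}
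Since $c\le K$ by the maximum principle (Lemma \ref{lem:basic}), we have
\begin{equation}\label{eq:bf}
|b|\le2\Lambda|w|,\qquad |f|\le\gamma Rm\le m.
\end{equation}
Put
\[
U=(v,\sqrt m),\qquad H=1+|U|^{20/9}+|w|^2 .
\]
For a cylinder $Q_r\subset Q_1$ with base $B_r$, let $(g)_r(t)$ be the mean of $g(\cdot,t)$ over $B_r$, and set
\begin{gather*}
\|g\|_{p,r}=\Big(r^{-5}\int_{Q_r}|g|^p\Big)^{1/p},\qquad \Pi(r)=\|q-(q)_r\|_{3/2,r},\\
Y(r)=r^{-3}\sup_t\int_{B_r}\big(|U|^2+|w|^2\big)+r^{-3}\int_{Q_r}\big(|\nabla U|^2+|w|^4\big),
\end{gather*}
where $t$ ranges over the time interval of $Q_r$. Cylinders are centered at the origin unless we say otherwise. In this notation
\[
N:=N(R)=\|U\|_{10/3,1}^2+\Pi(1),\qquad E:=E(R)=\int_{Q_1}|\nabla U|^2 .
\]
We have $N<\infty$ by Definition \ref{def}(i), or by Lemma \ref{lem:basic} if $t_0=T$. Also $w\in L^4(Q_1)$, by (iii) and $c\le K$. Finally, fix a smooth $\zeta:\mathbb R^3\times(-\infty,0]\to[0,1]$ with compact support in $B_1\times(-1,0]$ and with $\zeta=1$ on $Q_{1/2}$.

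We begin by removing the logarithm from \eqref{eq:LEI}.

\begin{lemma}\label{lem:LEI}
Let $-1<\tau\le0$, and let $\psi\ge0$ be smooth with compact support in $B_1\times(-1,\tau]$. Then, with the supremum and the integrals taken over times $t<\tau$,
\begin{multline}\label{eq:key}
\sup_t\int\big(|U|^2+|w|^2\big)\psi\,dx+\iint\big(|\nabla U|^2+|w|^4\big)\psi\\
\le C\iint H\Big(|\partial_t\psi+\Delta\psi|+\Lambda|U|\big(\psi+|\nabla\psi|\big)\Big)+C\int\Big|\int qv\cdot\nabla\psi\,dx\Big|\,dt.
\end{multline}
\end{lemma}

\begin{proof}
Write $L\psi=\partial_t\psi+\Delta\psi+v\cdot\nabla\psi$. By \eqref{eq:scaled}, for a.e.\ $t$,
\[
\int(m\psi)(\cdot,t)=\int_{-1}^t\!\int m(L\psi+b\cdot\nabla\psi),\qquad \int\psi(\cdot,t)=\int_{-1}^t\!\int L\psi .
\]
Multiply \eqref{eq:LEI} by $\Theta_0/(KR)$ and change variables. The quartic term becomes $\frac{2K}{3c}|w|^4\ge\frac23|w|^4$. Add the first identity multiplied by $\ln(\Theta_0R^2/K)$, which turns every $\ln n$ into $\ln m$, and then add the second identity. With $e=1+m\ln m+2|w|^2+18|v|^2$, we obtain
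\begin{multline*}
\int(e\psi)(\cdot,t)+\frac23\int_{-1}^t\!\int\big(|\nabla U|^2+|w|^4\big)\psi\\
\le\int_{-1}^t\!\int\Big(eL\psi+m(1+\ln m)\,b\cdot\nabla\psi+36\,qv\cdot\nabla\psi+36\,f\cdot v\,\psi\Big).
\end{multline*}
For $m\ge0$ we have $m\le1+m\ln m$ and $m(1+|\ln m|)^2\le C(1+m^{10/9})\le CH$. Together with \eqref{eq:bf}, this gives
\begin{gather*}
|U|^2+|w|^2\le e\le CH,\qquad |f\cdot v|\le H|U|,\\
|m(1+\ln m)b|\le2\Lambda\sqrt m\cdot\sqrt m\,(1+|\ln m|)\cdot|w|\le C\Lambda|U|H,
\end{gather*}
and \eqref{eq:key} follows.
\end{proof}

The proof now has three steps. The first two use no smallness assumption, and they will be needed again in Section 4.

\medskip
\noindent{\bf Step I: Local energy estimate.}
Take $\psi=\zeta^4$ in \eqref{eq:key}. Since $\psi+|\nabla\psi|+|\partial_t\psi+\Delta\psi|\le C\zeta^2$, the right-hand side is at most
\[
C\int_{Q_1}\zeta^2|w|^2(1+\Lambda|U|)+C\int_{Q_1}(1+\Lambda|U|)^{10/3}+C\,\Pi(1)\|U\|_{3,1}.
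\]
The first term is bounded by $\frac12\int_{Q_1}|w|^4\psi+C\int_{Q_1}(1+\Lambda|U|)^2$. Absorbing the quartic integral on the left, we get
\begin{equation}\label{eq:cacc}
Y(\tfrac12)\le C(1+\Lambda^2N)^{5/3}.
\end{equation}

\medskip
\noindent{\bf Step II: Estimate of the pressure.}
For every cylinder $Q_r\subset Q_1$, with any center, and for $0<\theta\le\frac12$, we claim that
\begin{equation}\label{eq:press}
\Pi(\theta r)\le C\theta^{-1/3}\Pi(r)+C\theta^{-10/3}\Big(\|v-(v)_r\|_{3,r}^2+\gamma R\|U\|_{3,r}^2\Big).
\end{equation}
Let $\tilde v=(v-(v)_r)1_{B_r}$ and $q_1=(-\Delta)^{-1}\big(\partial_i\partial_j(\tilde v_i\tilde v_j)-\nabla\cdot(f1_{B_r})\big)$. Apply the Calder\'on-Zygmund inequality to the first part of $q_1$, and Young's inequality with the kernel $|x|^{-2}1_{\{|x|<2r\}}$ to the second. This gives
\[
\|q_1\|_{3/2,r}\le C\|\tilde v\|_{3,r}^2+Cr\|f\|_{3/2,r}\le C\|\tilde v\|_{3,r}^2+C\gamma R\|U\|_{3,r}^2 .
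\]
By \eqref{eq:scaled}, $h=q-(q)_r-q_1$ is harmonic in $B_r$ for a.e.\ $t$. The interior gradient estimate yields $|h-(h)_{\theta r}|\le C\theta r^{-2}\|h\|_{L^{3/2}(B_r)}$ on $B_{\theta r}$. Integrating in time,
\[
\|h-(h)_{\theta r}\|_{3/2,\theta r}\le C\theta^{-1/3}\|h\|_{3/2,r}\le C\theta^{-1/3}\big(\Pi(r)+\|q_1\|_{3/2,r}\big).
\]
Since $\|q_1-(q_1)_{\theta r}\|_{3/2,\theta r}\le2\theta^{-10/3}\|q_1\|_{3/2,r}$, the claim follows.

\medskip
\noindent{\bf Step III: Iteration argument.}
By the interpolation inequality (Lemma \ref{lem:sob}) and \eqref{eq:cacc},
\[
\|U-(U)_{1/2}\|_{10/3,1/2}^2\le CY(\tfrac12)^{2/5}E^{3/5}\le C(1+\Lambda^2N)E^{3/5}.
\]
Let $0<\theta\le\frac14$. As $(U)_{1/2}$ does not depend on $x$, Jensen's inequality gives $\|(U)_{1/2}\|_{10/3,\theta}^{10/3}\le C\theta^{-2}\|U\|_{10/3,1}^{10/3}$. These two bounds, and \eqref{eq:press} with $r=\frac12$ and ratio $2\theta$, show that
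\begin{align*}
\|U\|_{10/3,\theta}^2&\le C\theta^{-6/5}N+C\theta^{-3}(1+\Lambda^2N)E^{3/5},\\
\Pi(\theta)&\le C\theta^{-1/3}N+C\theta^{-10/3}\big((1+\Lambda^2N)E^{3/5}+\gamma RN\big).
\end{align*}
Now $N(\theta R)=\theta^2\big(\|U\|_{10/3,\theta}^2+\Pi(\theta)\big)$, and so
\[
N(\theta R)\le C\Big(\theta^{4/5}+\theta^{-4/3}\big(\Lambda^2E(R)^{3/5}+\gamma R\big)\Big)N(R)+C\theta^{-4/3}E(R)^{3/5}.
\]
Fix $\theta$ with $C\theta^{4/5}\le\frac14$. By \eqref{eq:main}, $E(R)^{3/5}\le2\varepsilon_*^{3/5}\Lambda^{-30}$ for all small $R$. Hence, if the absolute constant $\varepsilon_*$ is small, there is $R_0>0$ such that
\[
N(\theta R)\le\tfrac12N(R)+\tfrac14\eta\Lambda^{-30}\qquad\text{for }0<R\le R_0,
\]
where $\eta$ is the constant of Theorem \ref{thm:one}. Thus $N(\theta^kR_0)\le2^{-k}N(R_0)+\frac12\eta\Lambda^{-30}$, and Theorem \ref{thm:one} applies at the radius $\theta^kR_0$ for large $k$. Since $|\nabla c|\le2\sqrt K|\nabla\sqrt c|$, the point $z_0$ is regular. \qed

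\section{Proof of Corollary \ref{cor}}

This is the covering argument of \cite{CKN}. Let $\varepsilon=\varepsilon_*\Lambda^{-50}$ and $g=|\nabla u|^2+\Theta_0K^{-1}|\nabla\sqrt n|^2$, extended by zero for $t\ge T$. By Definition \ref{def}(i) and \eqref{eq:cacc}, $g$ is locally integrable in $\mathbb R^3\times(0,\infty)$. Let $\mathcal S'$ be the part of $\mathcal S$ in a compact subset of $\mathbb R^3\times(0,\infty)$, let $O\Subset\mathbb R^3\times(0,\infty)$ be an open set containing $\mathcal S'$, and let $\delta>0$.

By Theorem \ref{thm:main}, each $z=(x,t)\in\mathcal S'$ is the center of a parabolic ball $D_r(z)=B_r(x)\times(t-r^2,t+r^2)\subset O$ with $r<\delta$ and $\int_{D_r(z)}g>\varepsilon r$. Vitali's lemma selects disjoint balls $D_{r_i}(z_i)$ among these such that the $D_{5r_i}(z_i)$ cover $\mathcal S'$. Then $\sum_ir_i\le\varepsilon^{-1}\int_Og$, and letting $\delta\to0$ gives
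\[
\mathcal P^1(\mathcal S')\le C\varepsilon^{-1}\int_Og<\infty .
\]
In particular $\mathcal S'$ is Lebesgue null, so $O$ can be chosen to make the integral as small as we please. Therefore $\mathcal P^1(\mathcal S')=0$, and $\mathcal P^1(\mathcal S)=0$ by exhaustion. \qed

\section{Proof of Theorem \ref{thm:one}}

We keep the notation of Section 2. Since $\Lambda^2N\le1$, \eqref{eq:cacc} gives
\begin{equation}\label{eq:start}
Y(\tfrac12)+\|H\|_{L^{3/2}(Q_{1/2})}\le C.
\end{equation}
Fix $z_1\in Q_{1/4}$, so that $Q_{1/4}(z_1)\subset Q_{1/2}$. From now on all cylinders are centered at $z_1$, and $(x,t)$ is measured from $z_1$. Multiplying \eqref{eq:press} by $(\theta r)^{2/3}$ and taking for $\theta$ a small absolute constant $\sigma\le\frac12$, we find that the radii $r_j=\sigma^j/4$ satisfy
\begin{equation}\label{eq:press2}
r_{j+1}^{2/3}\,\Pi(r_{j+1})\le\tfrac12\,r_j^{2/3}\,\Pi(r_j)+C\|U\|_{3,r_j}^2,\qquad j\ge0 .
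\end{equation}
All the nonlinear terms at scale $r_j$ will be measured by the single quantity
\[
F_j=\Lambda r_j\|U\|_{3,r_j}\big(\|H\|_{3/2,r_j}+\Pi(r_j)\big).
\]
Enlarging the domains of integration and using \eqref{eq:start}, we have $\|U\|_{3,r_j}\le CN^{1/2}r_j^{-5/3}$ and $\|H\|_{3/2,r_j}+\Pi(r_j)\le Cr_j^{-10/3}$. In particular $\Pi(r_0)\le C$, and
\begin{equation}\label{eq:F1}
F_j\le C\Lambda N^{1/2}r_j^{-4}.
\end{equation}

\medskip
\noindent{\bf Step I: Testing with the backward heat kernel.}
We show that there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:rec}
Y(r_0)\le C_1,\qquad Y(r_{k+1})\le C_1\Big(1+\sum_{j=0}^kF_j\Big)\quad(k\ge0).
\end{equation}
The first bound follows from \eqref{eq:start}. For the second, let
\[
\Gamma=(r_k^2-t)^{-3/2}\exp\Big(-\frac{|x|^2}{4(r_k^2-t)}\Big),\qquad \zeta_j=\zeta\Big(\frac{x}{r_j},\frac{t}{r_j^2}\Big),\qquad \psi=\Gamma\zeta_0 .
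\]
For $t\le0$ we have $\partial_t\Gamma+\Delta\Gamma=0$ and $|\nabla^i\Gamma|\le C(|x|+|t|^{1/2}+r_k)^{-3-i}$, $i=0,1$. Since $\zeta_0=1$ on $Q_{r_0/2}\supset Q_{r_{k+1}}$, it follows that
\[
|\partial_t\psi+\Delta\psi|\le C,\qquad\text{and}\qquad \psi\ge C^{-1}r_{k+1}^{-3}\ \text{ on }Q_{r_{k+1}}.
\]
Write $\psi=\sum_{j=0}^k\psi_j$, where $\psi_j=\Gamma(\zeta_j-\zeta_{j+1})$ for $j<k$ and $\psi_k=\Gamma\zeta_k$. Each $\psi_j$ vanishes outside $Q_{r_j}$, and $|x|+|t|^{1/2}+r_k\ge r_{j+1}/2$ on its support. Hence $|\psi_j|+|\nabla\psi_j|\le Cr_j^{-4}$. Moreover, since $\nabla\cdot v=0$,
\[
\int qv\cdot\nabla\psi\,dx=\sum_{j=0}^k\int\big(q-(q)_{r_j}\big)v\cdot\nabla\psi_j\,dx .
\]
Lemma \ref{lem:LEI} therefore gives
\[
Y(r_{k+1})\le C\int_{Q_{r_0}}H+C\Lambda\sum_{j=0}^kr_j^{-4}\int_{Q_{r_j}}|U|\big(H+|q-(q)_{r_j}|\big),
\]
and \eqref{eq:rec} follows from \eqref{eq:start} and H\"older's inequality.

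\medskip
\noindent{\bf Step II: Induction.}
We claim that $Y(r_k)\le2C_1$ for all $k$, provided that $\eta$ is small. This is true for $k=0$. Assume that $Y(r_j)\le2C_1$ for $0\le j\le k$. For these $j$, Lemma \ref{lem:sob} and the Cauchy-Schwarz inequality give
\[
\|U\|_{10/3,r_j}^2\le CY(r_j)\le C,\qquad \|w\|_{3,r_j}^3\le\|w\|_{2,r_j}\|w\|_{4,r_j}^2\le r_j^{-1}Y(r_j)\le Cr_j^{-1}.
\]
Thus $\|H\|_{3/2,r_j}\le Cr_j^{-2/3}$. Iterating \eqref{eq:press2}, we also get $\Pi(r_j)\le Cr_j^{-2/3}$. Consequently
\begin{equation}\label{eq:F2}
F_j\le C\Lambda r_j^{1/3},\qquad 0\le j\le k,
\end{equation}
where $C$ does not depend on $k$ or $\eta$. The bound \eqref{eq:F1} is small at large scales, and \eqref{eq:F2} is small at small scales. Their geometric mean with weights $\frac1{15}$ and $\frac{14}{15}$ is
\[
F_j\le C\Lambda N^{1/30}r_j^{2/45}\le C\eta^{1/30}r_j^{2/45}.
\]
So $\sum_{j=0}^kF_j\le1$ for a suitable absolute constant $\eta$, and \eqref{eq:rec} yields $Y(r_{k+1})\le2C_1$. This proves the claim.

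In particular, the mean of $|U|^2+|w|^2$ over $Q_{r_k}(z_1)$ is at most $C$, for all $k$ and all admissible $z_1$. By Lebesgue's differentiation theorem for parabolic cylinders, $|U|^2+|w|^2\le C$ at almost every such $z_1$. In the original variables this is the assertion of Theorem \ref{thm:one}. \qed

\section{Appendix}

We use the following inequalities on $\mathbb R^3$ from \cite[Chapters II, III and V]{Stein}. The operator $\partial_i\partial_j(-\Delta)^{-1}$ is bounded on $L^p$ for $1<p<\infty$ (Calder\'on-Zygmund), and $\nabla(-\Delta)^{-1}$ is bounded from $L^p$ to $L^{3p/(3-p)}$ for $1<p<3$.

\begin{lemma}\label{lem:sob}
Let $\alpha=r^{-3}\sup_t\int_{B_r}|g|^2$ and $\beta=r^{-3}\int_{Q_r}|\nabla g|^2$. Then
\[
\|g-(g)_r\|_{10/3,r}^2\le C\alpha^{2/5}\beta^{3/5},\qquad \|g\|_{10/3,r}^2\le C(\alpha+\beta).
\]
\end{lemma}

\begin{proof}
The H\"older and Sobolev-Poincar\'e inequalities give
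\[
\int_{B_r}|g-(g)_r|^{10/3}\le C\Big(\int_{B_r}|g|^2\Big)^{2/3}\int_{B_r}|\nabla g|^2 .
\]
Integrate in time, and use $|(g)_r|^2\le C\alpha$ for the second bound.
\end{proof}

The last lemma records two routine facts that are taken for granted in \cite{CLWW2}. We check that they follow from Definition \ref{def}. Part (b) is needed only when $t_0=T$.

\begin{lemma}\label{lem:basic}
For a suitable weak solution:

{\rm(a)} $c\le K$ almost everywhere;

{\rm(b)} $u,\sqrt n\in L^{10/3}(\mathbb R^3\times(0,T))$, and $P-(P)_B\in L^{3/2}(B\times(0,T))$ for every ball $B$.
\end{lemma}

\begin{proof}
(a) By (iii) and Sobolev's inequality, $\sqrt c-a(t)\in L^\infty_tL^6_x$ for some function $a$, and $a^2$ is locally integrable on $[0,T)$ because $c$ is locally integrable. Let $\xi_\rho=\xi(\cdot/\rho)$, where $0\le\xi\in C_c^\infty(B_2)$ and $\xi=1$ on $B_1$. Since $\kappa\ge0$, the equation for $c$ gives, for a.e.\ $t$,
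\[
\int(c\xi_\rho)(\cdot,t)\le\|c_0\|_{L^1}+J_\rho,\qquad J_\rho:=\int_0^t\!\!\int c\big(|\Delta\xi_\rho|+|u||\nabla\xi_\rho|\big).
\]
As $\rho\to\infty$, H\"older's inequality shows that $J_\rho=O(\rho)$, while the left-hand side is at least $a(t)^2\rho^3-O(\rho^2)$. Hence $a=0$ and $c\in L^\infty_tL^3_x$. It follows that $u\cdot\nabla c=2\sqrt c\,u\cdot\nabla\sqrt c$ is integrable, and that
\[
J_\rho\le C\big(1+\|u\|_{L^\infty_tL^2_x}\big)\int_0^t\|c\|_{L^3(|x|>\rho)}\to0 .
\]
Kato's inequality states that $(\partial_t-\Delta)g_+\le1_{\{g>0\}}(\partial_t-\Delta)g$ when $g$ and $(\partial_t-\Delta)g$ are locally integrable. So $y=(c-K)_+$ satisfies $\partial_ty-\Delta y+\nabla\cdot(uy)\le0$ with zero initial value. Thus $\int(y\xi_\rho)(\cdot,t)\le J_\rho\to0$, and $y=0$.

(b) By (iii), $n\in L^\infty_tL^1_x$, and $u$ and $\sqrt{n+1}-1$ belong to $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}_{t,x}$. Hence $n\in L^{5/3}_{t,x}$, and
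\[
P_*=(-\Delta)^{-1}\big(\partial_i\partial_j(u_iu_j)+\nabla\cdot(n\nabla\phi)\big)\in L^{5/3}\big(0,T;L^{5/3}+L^{15/4}\big).
\]
For $\omega\in C_c^\infty(0,T)$, the field $\int\omega\,\nabla(P-P_*)\,dt$ is harmonic in $\mathbb R^3$. By the equation for $u$, it is a finite sum of derivatives (of order at most two) of functions in spaces $L^p$ with $p<\infty$. It therefore vanishes by the mean value property. Thus $P-P_*$ depends only on $t$, which proves (b).
\end{proof}

\end{document}
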